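\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sect}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hrel}{\overline{H}}

\begin{document}

\title{The Infinite Dimensional Cohomology Groups of $\SL_n(\Z[t])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $H^j(\SL_n(\Z[t]);\Q)$ is infinite dimensional if and only if $j\ge n-1$. In those degrees, every finite index subgroup has infinite dimensional cohomology over every field. In lower degrees, the rational cohomology of $\SL_n(\Z[t])$ is that of $\SL_n(\Z)$. The proofs use a Euclidean building and an improved acyclicity bound for unimodular sequences over $\Z[t]$.
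\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Suslin \cite{Sus}, the group $\SL_n(\Z[t])$ is finitely generated and perfect once $n\ge3$. Finiteness breaks down in higher degrees. Krsti\'c and McCool \cite{KM} show that there is no finite presentation when $n=3$, and Bux, Mohammadi, and Wortman \cite{BMW} show that property $FP_{n-1}$ fails for every $n\ge 2$. Neither result says that a cohomology group with trivial coefficients is large. In \cite{Gor}, Goroff obtains a result of that kind: $H^2(\Gamma;\Q)$ is infinite dimensional when $\Gamma$ is the principal congruence subgroup of level $(3,t)$ in $\SL_3(\Z[t])$.

We extend Goroff's theorem to all $n$, all finite index subgroups, all degrees from $n-1$ on, and all fields of coefficients.

\begin{maintheorem}\label{thm:large}
Let $n\ge2$ and $j\ge n-1$, and let $\Gamma$ be $\SL_n(\Z[t])$ or any of its finite index subgroups. Then $H_j(\Gamma;\Z)$ has a free abelian direct summand of infinite rank. In particular, $H^j(\Gamma;F)$ is infinite dimensional for every field $F$.
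\end{maintheorem}

We also show that the bound $n-1$ is the best possible.

\begin{maintheorem}\label{thm:small}
If $j\le n-2$, then restriction $H^j(\SL_n(\Z[t]);\Q)\to H^j(\SL_n(\Z);\Q)$ is an isomorphism.
\end{maintheorem}

The rational cohomology of $\SL_n(\Z)$ is finite dimensional \cite{BoSe}, so the two theorems give the following.

\begin{maincorollary}
For $n\ge2$, the space $H^j(\SL_n(\Z[t]);\Q)$ is infinite dimensional if and only if $j\ge n-1$.
\end{maincorollary}

We make no claim about proper finite index subgroups in degrees below $n-1$.

The earlier results in the direction of Theorem~\ref{thm:large} that we know of have $n=2$ or $(n,j)=(3,2)$. Knudson \cite{Kn2} shows that $H_j(\SL_2(\Z[t]);\Z)$ is not finitely generated for $j\ge1$. Wendt \cite{Wen} shows that homotopy invariance fails for $H_2$ of rank two elementary groups over domains that are not fields, which applies to $\SL_3(\Z[t])$. Cesa and Kelly \cite{CK} state that $H^2(\SL_3(\Z[t]);\Q)$ is infinite dimensional, but Goroff points out that the diagonal matrices with entries $\pm1$ make their cocycles cancel. Theorem~\ref{thm:large} contains their statement. In view of \cite{CK} and \cite{Wen}, we claim no priority for that case.

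Our cocycles are products of coefficients of superdiagonal entries, an idea that we take from \cite{Wort}, \cite{CK}, and \cite{Gor}. Reduction modulo $(3,t)$ as a means of excluding signs is also from \cite{Gor}. Two things are different here. First, we leave the group as it is and move to a cusp whose stabilizer has no troublesome signs. Second, we evaluate the cocycles on tori of commuting unipotent matrices, so that no disks have to be built in the building.

For $j$ up to about $n/2$, Theorem~\ref{thm:small} follows from van der Kallen's stability theorems \cite{vdK}. Ranges of slope one are known for number rings by Li and Sun \cite{LS}, and for $\GL_n$ over a class of rings that includes Euclidean domains by Bernard, Miller, and Sroka \cite{BeMS}. Neither class contains $\Z[t]$. Our proof improves van der Kallen's acyclicity bound for $\Z[t]$ by one degree. It does so by applying Dirichlet's theorem to one dimensional quotients of $\Z[t]$, in the tradition of \cite{BMS} and \cite{Vas}. We then compare $\SL_n(\Z[t])$ with $\SL_n(\Q[t])$. That comparison uses a cycle of Nesterenko and Suslin \cite{NS}, and its use of unipotent radicals is in the spirit of the vanishing theorems of Monod \cite{Mon} and of Bader and Sauer \cite{BaSa}.

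\subsection{Outline of Paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote.

Sections~\ref{sec:conjugate} and~\ref{sec:cocycles} prepare for Theorem~\ref{thm:large}. The first chooses a conjugate of $\Gamma$ and finds cycles and cocycles in its upper triangular subgroup. The second uses the building to extend those cocycles to the whole group.

Sections~\ref{sec:acyclic} and~\ref{sec:comparison} prepare for Theorem~\ref{thm:small} and are independent of the previous two. They contain the acyclicity bound and the comparison with $\SL_n(\Q[t])$.

Both theorems are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R=\Z[t]$ and $G_n=\SL_n(\Q[t])$. We write $B<G_n$ for the upper triangular subgroup and $U<B$ for the subgroup of unipotent matrices. Diagonal entries of elements of $B$ lie in $\Q^\times$. Since $\Q[t]$ is Euclidean, $G_n$ is generated by elementary matrices. Each of these is a commutator of a diagonal matrix and an elementary matrix, so $G_n$ is perfect.

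\subsection{The Building}
Let $X$ be the Euclidean building of $\SL_n(\Q((t^{-1})))$, a contractible simplicial complex. We identify its standard apartment $\A$ with $\mathbb{R}^n/\mathbb{R}(1,\dots,1)$ in such a way that the stabilizer of $a\in\A$ in $G_n$ is
\begin{equation}\label{eq:stab}
\{h\in G_n\mid \deg h_{il}\le a_i-a_l\text{ for all }i,l\}.
\end{equation}
The walls of $\A$ are the hyperplanes on which some $a_i-a_l$ is a given integer. For $1\le i\le n-1$, put $\alpha_i(a)=a_i-a_{i+1}$. Let $\Sect$ be the sector on which all $\alpha_i\ge0$, and let $\mathring\Sect$ be the set on which all $\alpha_i>0$.

\begin{theorem}[Soul\'e \cite{Sou}]\label{thm:soule}
Every $G_n$-orbit in $X$ meets $\Sect$ in exactly one point.
\end{theorem}

\subsection{Unimodular Sequences}
Let $A$ be a commutative ring. For a sequence $v=(v_1,\dots,v_k)$ in $A^n$, let $|v|=k$, and let $I(v)$ be the ideal generated by the $k\times k$ minors of the matrix with columns $v_i$. We call $v$ \emph{unimodular} if $I(v)=A$. Equivalently, $v$ is linearly independent modulo every maximal ideal, or $v$ is a basis of a direct summand. Finitely generated projective modules over $\Q[t]$ and over $R$ are free, the latter by Seshadri's theorem \cite{Ses}. Over these two rings, a unimodular sequence therefore extends to a basis.

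The free abelian group on all finite sequences in $A^n$ is a chain complex with
\[
\partial(v_1,\dots,v_k)=\sum_i(-1)^{i-1}(v_1,\dots,\widehat{v_i},\dots,v_k).
\]
We grade it by \emph{length}, so the empty sequence has degree $0$. Let $C_*(A^n)$ be the subcomplex spanned by the unimodular sequences.

\begin{theorem}[Maazen \cite{Maa}, van der Kallen \cite{vdK}]\label{thm:known}
If $A$ is a Euclidean domain or has stable rank one, then $H_k(C_*(A^n))=0$ for $k\le n-1$.
\end{theorem}

See also \cite[Section 1.1]{BeMS}, where the unordered complexes are recorded to be Cohen--Macaulay. That form implies ours by \cite[Proposition 2.14]{RWW}. Note that any product of fields has stable rank one.

\subsection{Homotopy Invariance}

\begin{theorem}[Knudson {\cite[Theorem 3.4]{Kn1}}]\label{thm:knudson}
For an infinite field $k$, the inclusion $\SL_n(k)\to\SL_n(k[t])$ is an isomorphism on integral homology.
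\end{theorem}

\begin{lemma}\label{lem:stable}
The inclusion $\SL_\infty(R)\to\SL_\infty(\Q[t])$ is an isomorphism on rational homology.
\end{lemma}

\begin{proof}
By \cite{Q2}, $K_i(R)=K_i(\Z)$ and $K_i(\Q[t])=K_i(\Q)$. In particular $SK_1$ vanishes for both rings, so the plus constructions of the two groups are simply connected, with homotopy groups $K_i$ for $i\ge2$. The groups $K_i(\F_p)$ are finite for $i\ge1$ \cite{Q1}. The localization sequence \cite{Q2} then shows that $K_i(\Z)\to K_i(\Q)$ is a rational isomorphism for $i\ge2$. The rational Whitehead theorem finishes the proof.
\end{proof}

\section{A Conjugate of $\Gamma$}\label{sec:conjugate}

In this section and the next, $n\ge2$ and $\Gamma$ has finite index in $\SL_n(R)$. Put
\[
d=3^{n-1},\qquad v=(3^{n-1},\,3^{n-2}t,\,\dots,\,t^{n-1})^T,
\]
and let $g$ be the matrix with columns $v,e_2,\dots,e_n$. Its determinant is $d$, so both $g$ and $dg^{-1}$ have entries in $R$. Define
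\[
\Gamma'=g^{-1}\Gamma g<G_n,\qquad \Lambda=\Gamma'\cap B.
\]
All entries of elements of $\Gamma'$ lie in $d^{-1}R$.

\begin{lemma}\label{lem:signs}
Every element of $\Lambda$ has the form $\pm u$ with $u\in U$.
\end{lemma}

\begin{proof}
Let $b=g^{-1}\gamma g\in\Lambda$. The $b_{ii}$ are rational roots of the characteristic polynomial of $\gamma$, which is monic over $R$. So they are integers with product $1$, and each is $\pm1$. Put $\epsilon=b_{11}$. From $be_1=\epsilon e_1$ we get $(\gamma-\epsilon)v=0$.

Let $\m=(3,t)$. The entries of $v$ form a basis of the $\F_3$-vector space $\m^{n-1}/\m^n$, so every $R$-linear relation among them has all its coefficients in $\m$. Hence $\gamma\equiv\epsilon\pmod{\m}$. The characteristic polynomial $\prod_i(x-b_{ii})$ is then congruent to $(x-\epsilon)^n$ modulo $3$, which forces $b_{ii}=\epsilon$ for all $i$.
\end{proof}

\subsection{Local Cocycles}
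For $1\le i\le n-1$, $k\ge1$, and $u\in U$, set
\[
\lambda_{i,k}(\pm u)=d\cdot(\text{the coefficient of $t^k$ in $u_{i,i+1}$}).
\]
This is a homomorphism $\pm U\to\Q$. By Lemma~\ref{lem:signs} it is defined on $\Lambda$, where it takes integer values, so we regard it as a class in $H^1(\Lambda;\Z)$.

Fix $j\ge n-1$. For a set $\kappa=\{k_1<\dots<k_j\}$ of positive integers, define
\[
\varphi_\kappa=(\lambda_{1,k_1}\cup\lambda_{2,k_2}\cup\dots\cup\lambda_{n-1,k_{n-1}})\cup(\lambda_{1,k_n}\cup\dots\cup\lambda_{1,k_j})\in H^j(\Lambda;\Z).
\]
The second bracket is omitted if $j=n-1$. What will matter is that each index $i$ occurs in at least one factor.

\subsection{A Family of Cycles}
Let $J$ be the matrix with ones on the superdiagonal and zeros elsewhere. Put $c_0=d\,(n-1)!$ and $c=c_0\cdot[\SL_n(R):\Gamma]!$. For $k\ge1$, let
\[
u_k=\exp(c\,t^kJ)\in U.
\]
The matrix $\exp(c_0t^kJ)-1$ has entries in $dR$, so $g\exp(c_0t^kJ)g^{-1}\in\SL_n(R)$. Raising this element to the power $[\SL_n(R):\Gamma]!$ brings it into $\Gamma$. Thus $u_k\in\Lambda$.

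The $u_k$ commute. So $u_{k_1},\dots,u_{k_j}$ define a homomorphism $\Z^j\to\Lambda$, and we let $z_\kappa\in H_j(\Lambda;\Z)$ be the image of the fundamental class of $\Z^j$.

\begin{lemma}\label{lem:pairing}
We have $\varphi_\kappa(z_\kappa)=\pm(dc)^j$, and $\varphi_\kappa(z_{\kappa'})=0$ if $\kappa'\ne\kappa$.
\end{lemma}

\begin{proof}
Whatever $i$ is, $\lambda_{i,k}(u_l)$ equals $dc$ if $k=l$ and $0$ otherwise. The value of a product of $j$ classes in $H^1(\Z^j;\Z)$ on the fundamental class is, up to sign, the determinant of their values on a basis.
\end{proof}

\section{A Family of Global Cocycles}\label{sec:cocycles}

This section proves the following.

\begin{proposition}\label{prop:extend}
For each $\kappa$ there is a class $\Phi_\kappa\in H^j(\Gamma';\Z)$ whose restriction to $\Lambda$ has the same value as $\varphi_\kappa$ on every element of $H_j(\Lambda;\Z)$.
\end{proposition}

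The idea is that $\lambda_{i,k}$ vanishes near the $i$th wall of the sector. Hence $\varphi_\kappa$ vanishes near the whole boundary of the sector and can be extended by zero. Put
\[
\Omega=U\cdot\mathring\Sect,\qquad \Omega_i=U\cdot\{a\in\mathring\Sect\mid\alpha_i(a)<1\}.
\]
These sets are $B$-invariant, because constant diagonal matrices fix $\A$ pointwise.

\begin{lemma}\label{lem:cusp}\leavevmode
\begin{enumerate}[i)]
\item If $h\in G_n$ and $h\Omega$ meets $\Omega$, then $h\in B$.
\item $\Omega-\bigcup_i\Omega_i$ is a subcomplex of $X$.
\item $\Omega$ and the $\Omega_i$ are open in $X$.
\item For $k\ge1$, the rule $ua\mapsto\lambda_{i,k}(u)$ defines a locally constant function $f_{i,k}$ on $\Omega_i$. It satisfies $f_{i,k}(bx)=\lambda_{i,k}(b)+f_{i,k}(x)$ for $b\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:stab}, the stabilizer in $G_n$ of a point $a\in\mathring\Sect$ lies in $B$. It is thus the product of its subgroup $U_a<U$ and the constant diagonal matrices. If $hua=u'a'$ with $u,u'\in U$ and $a,a'\in\mathring\Sect$, then $a=a'$ by Theorem~\ref{thm:soule}, so $u'^{-1}hu\in B$. This proves i). The same uniqueness identifies the set in ii) with $U\cdot\{a\in\A\mid\alpha_i(a)\ge1\text{ for all }i\}$, which is a subcomplex.

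Let $\tau$ be an open simplex whose closure contains $a\in\mathring\Sect$. Write $\tau=h\tau'$ with $h\in G_n$ and $\tau'\subseteq\Sect$. Then $h^{-1}a\in\Sect$, so $h$ fixes $a$. Consequently, the open star of $a$ in $X$ is the $U_a$-orbit of its open star in $\Sect$. The equations $\alpha_i=0$ and $\alpha_i=1$ define walls, so an inequality $\alpha_i>0$ or $\alpha_i<1$ that holds at $a$ holds on the latter star. This proves iii).

If $\alpha_i(a)<1$, then \eqref{eq:stab} says that $u_{i,i+1}$ is constant for $u\in U_a$. So $\lambda_{i,k}$ vanishes on $U_a$. It follows that $f_{i,k}$ is well defined, and that it is constant on the open star of each point $ua$. The last formula holds because $\lambda_{i,k}$ is a homomorphism and $-1$ acts trivially on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $E$ be a contractible free $\Gamma'$-complex, and put
\[
Y=\Gamma'\backslash(E\times X),\qquad V=\Lambda\backslash(E\times\Omega),\qquad V_i=\Lambda\backslash(E\times\Omega_i).
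\]
As $X$ is contractible, $Y\to\Gamma'\backslash E$ is a homotopy equivalence. Parts i) and iii) of Lemma~\ref{lem:cusp} identify $V$ with an open subset of $Y$. By part ii), the set $Z=V-\bigcup_iV_i$ is closed in $Y$.

Let $\pi\colon V\to\Lambda\backslash E$ be the projection. We claim that $\pi^*\lambda_{i,k}$ restricts to zero on $V_i$. A loop in $V_i$ lifts to a path in $E\times\Omega_i$ from a point to its translate by some $b\in\Lambda$, and the value of $\pi^*\lambda_{i,k}$ on the loop is $\lambda_{i,k}(b)$. The function $f_{i,k}$ is constant along the path, so this value is $0$ by part iv).

Thus $\pi^*\lambda_{i,k}$ lifts to $H^1(V,V_i;\Z)$. The $V_i$ are open and every $i$ occurs in $\varphi_\kappa$, so the relative cup product gives a lift of $\pi^*\varphi_\kappa$ to
\[
H^j\Big(V,\bigcup_iV_i;\Z\Big)=H^j(V,V-Z;\Z)\cong H^j(Y,Y-Z;\Z).
\]
The isomorphism is excision. Let $\Phi_\kappa$ be the image of this lift in $H^j(Y;\Z)=H^j(\Gamma';\Z)$. Its restriction to $V$ is $\pi^*\varphi_\kappa$.

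Any class in $H_j(\Lambda;\Z)$ comes from a finitely generated subgroup $\Lambda_0$. By \eqref{eq:stab}, $\Lambda_0$ fixes a point $a\in\mathring\Sect$ with all $\alpha_i(a)$ large. Pulling back along $\Lambda_0\backslash(E\times\{a\})\to V$ shows that $\Phi_\kappa$ and $\varphi_\kappa$ have the same restriction to $\Lambda_0$.
\end{proof}

\section{Unimodular Sequences over $\Z[t]$}\label{sec:acyclic}

We now turn to Theorem~\ref{thm:small}. The stable rank of $R$ is $3$, so \cite{vdK} gives $H_k(C_*(R^n))=0$ for $k\le n-3$. We need one more degree.

\begin{proposition}\label{prop:acyclic}
$H_k(C_*(R^n))=0$ for $k\le n-2$.
\end{proposition}

For $n=2$ this only says that a unimodular vector exists, so in this section $n\ge3$. Call a sequence $v$ in $R^n$ \emph{admissible} if it has length $n-1$, its proper subsequences are unimodular, and $R/I(v)$ is finite. Then $\partial v$ is a cycle of $C_*(R^n)$. We will show first that these cycles generate the homology, and then that they bound.

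We use the following properties of $R$. It is a Jacobson ring of dimension two. Its maximal ideals have finite index, and only finitely many have a given index. Its other prime ideals have infinite index.

\subsection{General Position}

\begin{lemma}\label{lem:generic}
Let $\mathcal F$ be a finite set of unimodular sequences in $R^n$ of length at most $n-2$. Let $S$ be a finite set of maximal ideals that includes all those of index at most $|\mathcal F|$. Then there is a vector $u\in R^n$, with any prescribed reductions modulo the ideals in $S$, such that for each $w\in\mathcal F$ the set
\[
\{\p\in\Spec R-S\mid I(w,u)\subseteq\p\}
\]
is empty if $|w|\le n-3$, and is a finite set of maximal ideals if $|w|=n-2$.
\end{lemma}

\begin{proof}
Let $T$ be the open subscheme $\Spec R-S$, and let $x_1,\dots,x_n$ be the coordinates on $\mathbb A^n_T$. The subbundle $Z_w\subseteq\mathbb A^n_T$ spanned by $w$ is closed of dimension $|w|+2$. We choose the coordinates $u_1,\dots,u_n$ of $u$ in turn so that
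\[
Z_w^i=Z_w\cap\{x_1=u_1,\dots,x_i=u_i\}
\]
has dimension at most $|w|+2-i$ for all $w$. Negative dimension means that the set is empty. It suffices at step $i$ that $x_i-u_i$ does not vanish identically on any irreducible component $W$ of any $Z_w^{i-1}$.

Suppose that the generic point of $W$ lies over $\p\in T$. Then $W$ forbids at most one coset of $\p$ as the value of $u_i$. If $\p$ is maximal, then $W$ lies in the fiber of $Z_w^{i-1}$ over $\p$. This fiber is an affine subspace, hence irreducible, so it equals $W$. Therefore at most $|\mathcal F|$ cosets of a given maximal ideal $\p\in T$ are forbidden, and $\p$ has more cosets than that.

There are finitely many components in all. By the Chinese remainder theorem, there is a coset of a finite index ideal whose elements have the prescribed reductions at $S$ and avoid the forbidden cosets of maximal ideals. The remaining forbidden cosets belong to ideals of infinite index. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of infinite index subgroups. So a suitable $u_i$ exists.

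Finally, $Z_w^n$ is homeomorphic to the set in the statement and has dimension at most $|w|+2-n$. If its dimension is zero, it is finite. It then contains no nonmaximal prime, since such a prime lies in a maximal ideal outside $S$.
\end{proof}

Small residue fields can prevent us from coning off a cycle with a single vector. We get around this by first filling the cycle over all residue fields at once.

\begin{lemma}\label{lem:generate}
Let $z\in C_k(R^n)$ be a cycle. If $k\le n-3$, then $z$ bounds in $C_*(R^n)$. If $k=n-2$, then $z$ is an integral combination of cycles $\partial v$ with $v$ admissible.
\end{lemma}

\begin{proof}
Embed $R$ in the product $\widetilde R=\prod_\m R/\m$ over all maximal ideals. By Theorem~\ref{thm:known}, $z=\partial\beta$ for some $\beta\in C_{k+1}(\widetilde R^n)$. Let $\Sigma$ be the finite set of all subsequences of the sequences in $\beta$. Each member of $\Sigma$ is linearly independent in every factor $(R/\m)^n$. Let $S$ be the set of maximal ideals of index at most $|\Sigma|$, and let $y_1,\dots,y_r$ be the vectors that occur in $\beta$ and are not in $R^n$.

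We replace the $y_i$, one at a time, by vectors of $R^n$ that have the same components at $S$. We maintain the following condition on those members $w$ of $\Sigma$ in which no unreplaced $y_i$ remains: $w$ is unimodular over $R$ if $|w|\le n-2$, and $R/I(w)$ is finite if $|w|=n-1$. The condition holds at the start.

To replace $y_i$, take the members in which $y_i$ is the only unreplaced vector, and delete $y_i$ from each. This gives a set $\mathcal F$ of at most $|\Sigma|$ unimodular sequences of length at most $n-2$. Lemma~\ref{lem:generic} provides a replacement for which the condition holds away from $S$. At the ideals in $S$ nothing has changed, so there the sequences remain independent.

Substitution of vectors commutes with $\partial$ and fixes $z$. After $r$ steps we have $z=\partial\beta'$, where $\beta'$ is a combination of unimodular sequences if $k\le n-3$, and of admissible sequences if $k=n-2$.
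\end{proof}

\subsection{Primes of Degree One}
We use Dirichlet's theorem in the following form: every ray class of a number field contains infinitely many primes of degree one. Indeed, the primes in a ray class have positive density \cite[Chapter VII, \S13]{Neu}, and the primes of higher degree have density zero.

\begin{lemma}\label{lem:dirichlet}
Let $A=\Z[\theta]$, where $\theta$ is an algebraic number. Let $0\ne h\in A$, and let $a\in A$ be invertible modulo $h$. Then for infinitely many primes $p$ there is an $a'\in a+hA$ with $A/a'A\cong\F_p$.
\end{lemma}

\begin{proof}
Let $\OO$ be the ring of integers of $\Q(\theta)$. The ring $A'=\OO[\theta]$ consists of the numbers that are integral away from the finitely many poles of $\theta$. Choose an integer $\nu>0$ with $\nu\OO\subseteq A$, so that $\nu A'\subseteq A$. The ring $A/\nu hA$ is finite, and units lift along surjections of finite rings. After changing $a$ modulo $h$, we may assume that $a$ is nonzero and invertible modulo $\nu h$.

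The fractional ideal $a\OO$ is prime to $\mathfrak f=\OO\cap\nu^2hA'$. Take a prime of degree one in its ray class modulo $\mathfrak f$ that is not a pole of $\theta$, and let $p$ be its norm. This prime has a generator $a'$ with $a'/a\equiv1$ modulo $\mathfrak f$ in the multiplicative sense. Hence $A'/a'A'\cong\F_p$ and
\[
a'\in a+\nu^2hA'\subseteq a+\nu hA.
\]
In particular, $a'$ and $\nu$ are comaximal in $A$. Since $A[1/\nu]=A'[1/\nu]$, we get $A/a'A\cong A'/a'A'$.
\end{proof}

\subsection{Filling Admissible Sequences}

\begin{lemma}\label{lem:fill}
If $v$ is admissible, then $\partial v$ bounds in $C_*(R^n)$.
\end{lemma}

\begin{proof}
We may assume that $I(v)\ne R$. Choose a basis $e_1,\dots,e_n$ of $R^n$ such that
\[
v=(e_1,\dots,e_{n-2},w),\qquad w=a_1e_1+\dots+a_{n-2}e_{n-2}+fe_{n-1}+he_n.
\]
If a sequence consists of $w$ and some distinct $e_l$, then its ideal is generated by the coordinates of $w$ along the other basis vectors. So $I(v)=(f,h)$, and $(a_i,f,h)=R$ for all $i$. By changing the last two basis vectors, we may apply any element of $\SL_2(R)$ to $(f,h)$, and we may change each $a_i$ by any multiple of $h$.

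For $1\le i\le n-1$, let $v^{(i)}$ be the result of deleting the $i$th term from $(v,e_n)$. The identity $\partial\partial(v,e_n)=0$ gives
\begin{equation}\label{eq:cone}
\partial v=\sum_{i=1}^{n-1}\pm\,\partial v^{(i)}.
\end{equation}
The sequence $v^{(n-1)}$ is unimodular, and $I(v^{(i)})=(f,a_i)$ for $i\le n-2$.

\emph{Case 1: $R/I(v)\cong\F_p$ for a prime $p$.} We first arrange that $f=p$. Write $p=xf+yh$, and let bars denote reduction modulo $p$. We have $\bar f=\ell f_0$ and $\bar h=\ell h_0$, where $\ell\in\F_p[t]$ has degree one and $f_0,h_0$ are coprime. As $\bar xf_0+\bar yh_0=0$, there is a $\mu\in\F_p[t]$ with $\bar x=\mu h_0$ and $\bar y=-\mu f_0$. Adding a multiple of $(h,-f)$ to the pair $(x,y)$ changes $\mu$ by an arbitrary multiple of $\ell$, so we may assume that $\mu$ is constant.

If $\mu$ were zero, we could divide $p=xf+yh$ by $p$ and get $I(v)=R$. So $\mu\ne0$, and $x,y,p$ generate the unit ideal. Since $p\in xR+yR$, so do $x$ and $y$. Thus $(x,y)$ is the first row of a matrix in $\SL_2(R)$, and applying this matrix makes $f=p$.

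Each $a_i$ is congruent modulo $I(v)=(p,h)$ to an integer prime to $p$. After changing $a_i$ by a multiple of $h$, the congruence holds modulo $p$, so $(f,a_i)=R$. Every $v^{(i)}$ is now unimodular, and \eqref{eq:cone} shows that $\partial v$ bounds.

\emph{Case 2: $v$ is arbitrary.} As $(f,h)$ is a proper ideal of finite index, $f$ and $h$ are nonzero and have no common prime factor in $R$. Fix $r>\deg f$. The polynomial $f+(t^r+y)h\in\Q[t,y]$ is linear in $y$ with coprime coefficients, so it is irreducible. By Hilbert's irreducibility theorem, there is an integer $y_0$ such that $f_1=f+(t^r+y_0)h$ is irreducible in $\Q[t]$. No prime number $q$ divides $f_1$. If $q\nmid h$, this follows by comparing degrees modulo $q$, and if $q\mid h$, it follows from $q\nmid f$. Replacing $f$ by $f_1$, we may assume that $R/(f)\cong\Z[\theta]$ for an algebraic number $\theta$.

The image of $h$ in this infinite ring is nonzero, because $R/(f,h)$ is finite. By Lemma~\ref{lem:dirichlet}, we can change the $a_i$ by multiples of $h$ so that $R/(f,a_i)\cong\F_{p_i}$ for distinct primes $p_1,\dots,p_{n-2}$.

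Let $i\le n-2$. A proper subsequence of $v^{(i)}$ that omits $w$ is part of a basis. One that contains $w$ omits either $e_n$ or some $e_l$ with $l\le n-2$ and $l\neq i$. Its ideal then contains $(f,a_i,h)=R$ or $(f,a_i,a_l)=R$. So $v^{(i)}$ is admissible and falls under Case 1. Now apply \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
Combine Lemmas~\ref{lem:generate} and~\ref{lem:fill}.
\end{proof}

\section{A Comparison with $\SL_n(\Q[t])$}\label{sec:comparison}

Call a $\Q G_n$-module $M$ \emph{tame} if, for every elementary matrix $e\in G_n$, each element of $M$ is killed by a power of $e-1$. Trivial modules are tame. So are submodules, quotients, and direct sums of tame modules, and their restrictions to the upper left block $G_m$. We write
\[
\Hrel_j(n;M)=H_j(G_n,\SL_n(R);M)
\]
for relative group homology. This section proves the following.

\begin{proposition}\label{prop:compare}
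If $M$ is a tame $G_n$-module and $j\le n-1$, then $\Hrel_j(n;M)=0$.
\end{proposition}

We only need $M=\Q$ later, but the induction requires all tame modules. For the standard spectral sequences used below, see \cite[Chapter VII]{Br}.

\subsection{Stabilizers}
Let $n=m+a$ with $m,a\ge1$. Let $N<G_n$ be the abelian group of block matrices $\left(\begin{smallmatrix}1_m&0\\ *&1_a\end{smallmatrix}\right)$, and put $P=N\rtimes G_m$. Let $N^*$ and $P^*$ be the transposed groups. A subscript $R$ denotes intersection with $\SL_n(R)$. The groups $N$ and $N^*$ together generate $G_n$, since each elementary matrix outside them is a commutator of one from each.

\begin{lemma}\label{lem:LHS}
If $M$ is a tame $G_n$-module, then each $H_l(N;M)$ is a tame $G_m$-module, and there is a spectral sequence
\[
\Hrel_s(m;H_l(N;M))\Longrightarrow H_{s+l}(P,P_R;M).
\]
The same holds for $N^*$ and $P^*$.
\end{lemma}

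\begin{proof}
Let $e\in G_m$ be an elementary matrix or the identity. Then $(e-1)^2=0$ on $N$, and elements of $N$ are products of commuting elementary matrices. Hence $(N,M)$ is the directed union of pairs $(N_1,M_1)$, where $N_1$ is a finitely generated $e$-invariant subgroup, and $M_1$ is a finite dimensional subspace invariant under $N_1$ and $e$.

Powers of the augmentation ideal of $N_1$ give a finite $e$-invariant filtration of $M_1$. The group $N_1$ acts trivially on each quotient $M'$, so
\[
H_l(N_1;M')=\textstyle\bigwedge^l(N_1\otimes\Q)\otimes M'.
\]
The element $e$ is unipotent on this space. Also, the space does not change if $N_1$ is replaced by its finite index subgroup $N_1\cap N_R$. Using long exact sequences and passing to the limit, we find that $H_l(N;M)$ is tame and that $H_*(N_R;M)\to H_*(N;M)$ is an isomorphism.

Put $P'=N\rtimes\SL_m(R)$. Comparing Hochschild--Serre spectral sequences gives $H_*(P_R;M)\cong H_*(P';M)$. Let $I$ be the kernel of the augmentation on $\Q[P/P']=\Q[G_m/\SL_m(R)]$. By Shapiro's lemma,
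\[
H_k(P,P';M)=H_{k-1}(P;I\otimes M),\qquad \Hrel_s(m;-)=H_{s-1}(G_m;I\otimes-).
\]
As $N$ acts trivially on $I$, the Hochschild--Serre spectral sequence of $P$ with coefficients in $I\otimes M$ is the one we want. The proof for $N^*$ is identical.
\end{proof}

\subsection{Three Spectral Sequences}
Let $n\ge2$, and let $A$ be $R$ or $\Q[t]$. We use three complexes of $\SL_n(A)$-modules.
\begin{itemize}
\item $D(A^n)$ is the subcomplex of $C_*(A^n)$ in which sequences of length $n$ are required to have determinant $\pm1$.
\item $D^*(A^n)$ is the same complex formed from the dual module of $A^n$.
\item $D^\sharp(A^n)$ is spanned by the sequences of pairs $(v_i,\psi_i)$ such that $(v_i)$ is a sequence in $D(A^n)$ and the $\psi_i$ are linear forms with $\psi_i(v_l)=\delta_{il}$.
\end{itemize}
Forgetting one half of each pair gives chain maps $D\leftarrow D^\sharp\to D^*$.

Fix a tame $G_n$-module $M$, and let $\mathcal B$ denote the bar resolution. Form the mapping cone of
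\[
\mathcal B(\SL_n(R))\otimes_{\SL_n(R)}(D(R^n)\otimes M)\longrightarrow \mathcal B(G_n)\otimes_{G_n}(D(\Q[t]^n)\otimes M),
\]
and filter it by the length $a$ of sequences. This gives a spectral sequence $E(D)$ with differentials $d^r\colon E^r_{a,s}\to E^r_{a-r,s+r-1}$. In the same way we get $E(D^*)$ and $E(D^\sharp)$, with maps $E(D)\leftarrow E(D^\sharp)\to E(D^*)$.

In all three, $E^1_{0,s}=\Hrel_s(n;M)$, and the maps are the identity on this column. In all three, $E^1_{n,s}=0$, because over either ring the sequences of length $n$ form two free orbits, distinguished by the determinant.

Let $1\le a\le n-1$ and $m=n-a$. Since finitely generated projective modules are free, $\SL_n(A)$ is transitive on the sequences of length $a$ in each complex. As base points we take $(e_{m+1},\dots,e_n)$, the corresponding coordinate forms, and the corresponding pairs. Shapiro's lemma gives
\begin{equation}\label{eq:E1}
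\begin{gathered}
E^1_{a,s}(D)=H_s(P,P_R;M),\qquad E^1_{a,s}(D^*)=H_s(P^*,P^*_R;M),\\
E^1_{a,s}(D^\sharp)=\Hrel_s(m;M).
\end{gathered}
\end{equation}
The maps between these groups are induced by the inclusions of $G_m$ in $P$ and $P^*$.

\begin{lemma}\label{lem:abut}
$E^\infty_{a,s}(D)=0$ for $a+s\le n-1$.
\end{lemma}

\begin{proof}
The complex $D(R^n)=C_*(R^n)$ is exact in degrees at most $n-2$ by Proposition~\ref{prop:acyclic}. By the long exact sequence of the cone, it remains to see that $D(\Q[t]^n)$ is exact in degrees at most $n-1$.

By Theorem~\ref{thm:known}, it suffices to show that $\partial v$ bounds in $D(\Q[t]^n)$ for every basis $v$ of $\Q[t]^n$. Put $w=(\det v)^{-1}\sum_iv_i$. Deleting any $v_i$ from $(v,w)$ leaves a basis of determinant $\pm1$, so the identity $\partial\partial(v,w)=0$ gives the claim.
\end{proof}

We will not need any acyclicity of $D^\sharp$.

\subsection{The Induction}
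We prove Proposition~\ref{prop:compare} by induction on $j$, for all $n$ and $M$ at once. The case $j=0$ is clear, since the map on coinvariants is onto. For the rest of the section, fix $j\ge1$ and assume the proposition in degrees below $j$.

\begin{lemma}\label{lem:edge}
Let $1\le a\le n-1$, $m=n-a$, and $s\le\min(j,m)$. Then $\Hrel_s(m;-)$ takes surjections of tame modules to surjections. Moreover,
\[
E^1_{a,s}(D)\cong\Hrel_s(m;M_N),\qquad E^1_{a,s}(D^*)\cong\Hrel_s(m;M_{N^*}),
\]
and the maps from $E^1_{a,s}(D^\sharp)$ are induced by the projections of $M$ to these modules of coinvariants.
\end{lemma}

\begin{proof}
By the inductive hypothesis, $\Hrel_{s'}(m;-)$ vanishes on tame modules for $s'<s$. The first claim follows from the long exact sequence in the coefficients. By Lemma~\ref{lem:LHS}, the edge map $H_s(P,P_R;M)\to\Hrel_s(m;M_N)$ is an isomorphism. This map is induced by $P\to G_m$ and $M\to M_N$, which gives the remaining claims for $D$. The case of $D^*$ is the same.
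\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $n\ge j+1$ and $M$ is tame with $M_{G_n}=0$, then $\Hrel_j(n;M)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:abut}, it is enough to show that every differential $d^a$ into position $(0,j)$ is zero. We prove this for the three spectral sequences together, by induction on $a$.

The source of $d^a$ is in position $(a,s)$ with $s=j+1-a$. We may assume that $a\le n-1$ and $s\geq0$. Then $s\le\min(j,m)$, so Lemma~\ref{lem:edge} applies. By that lemma, \eqref{eq:E1}, and the inductive hypothesis on $j$, all terms of total degree $j$ outside column $0$ vanish. So $E^a_{a,s}$ is a quotient of $E^1_{a,s}$. By the induction on $a$, we have $E^a_{0,j}=\Hrel_j(n;M)$. Thus $d^a$ defines maps
\[
\delta,\ \delta^*,\ \delta^\sharp\colon E^1_{a,s}\longrightarrow\Hrel_j(n;M)
\]
for $D$, $D^*$, and $D^\sharp$. By naturality, $\delta^\sharp$ equals both composites
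\begin{gather*}
\Hrel_s(m;M)\to\Hrel_s(m;M_N)\xrightarrow{\ \delta\ }\Hrel_j(n;M),\\
\Hrel_s(m;M)\to\Hrel_s(m;M_{N^*})\xrightarrow{\ \delta^*}\Hrel_j(n;M).
\end{gather*}

Let $K$ and $K^*$ be the kernels of $M\to M_N$ and $M\to M_{N^*}$. They are tame $G_m$-modules, and $\delta^\sharp$ kills the images of $\Hrel_s(m;K)$ and $\Hrel_s(m;K^*)$. Since $N$ and $N^*$ generate $G_n$, we have $M/(K+K^*)=M_{G_n}=0$. So $K\oplus K^*\to M$ is onto, and by Lemma~\ref{lem:edge} those two images span $\Hrel_s(m;M)$. Hence $\delta^\sharp=0$. The first arrow in each composite is onto, so $\delta=\delta^*=0$ as well.
\end{proof}

The cycle in the next proof comes from \cite{NS}.

\begin{lemma}\label{lem:trivial}
If $n\ge j+1$, then $\Hrel_j(n;\Q)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, the direct limit of the groups $\Hrel_j(n;\Q)$ is zero. So it suffices to show that
\[
\Hrel_j(n-1;\Q)\to\Hrel_j(n;\Q)
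\]
is injective for all $n\ge j+2$. Fix such an $n$ and consider $E(D)$ with $M=\Q$. By Lemma~\ref{lem:edge}, our map is $d^1\colon E^1_{1,j}\to E^1_{0,j}$. By Lemma~\ref{lem:abut}, $E^\infty_{1,j}=0$. We therefore need only show that no nonzero differential enters position $(1,j)$.

We show that all differentials leaving position $(a,s)$ vanish when $a+s=j+2$ and $a\ge2$. We may assume that $a\le n-1$. Put $m=n-a$. Then $s\le\min(j,m)$, so $E^1_{a,s}=\Hrel_s(m;\Q)$. This is zero if $m=1$, so assume that $m\ge2$. Write $a=b+2k$ with $b\in\{0,1\}$, and put $n'=m+b$.

For a basis $e,e'$ of $\Z^2$, the chain
\[
(e,e+e')-(e,e')+(e+e',e')
\]
is a cycle. Its terms have determinant one and its coefficients sum to one. Split the last $2k$ coordinates of $\Z^n$ into $k$ consecutive pairs, and let $\zeta$ be the concatenation product of the $k$ corresponding cycles. Concatenation with $\zeta$ on the right is an $\SL_{n'}(A)$-equivariant chain map $D(A^{n'})\to D(A^n)$ of degree $2k$. It gives a map from the spectral sequence for $n'$ to the one for $n$, taking position $(b,s)$ to position $(a,s)$.

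On the first page, both of these groups are $\Hrel_s(m;\Q)$, and the map between them is the identity. Indeed, the base sequence for $n'$ goes to a combination, with coefficient sum one, of translates of the base sequence for $n$. The translating matrices lie in $\SL_2(\Z)^k$ and commute with $G_m$, so each translate induces the same map.

It remains to see that no nonzero differential leaves position $(b,s)$ in the spectral sequence for $n'$. This is clear if $b=0$. If $b=1$, then $a\ge3$, so $s<j$. The only possible target is $\Hrel_s(m+1;\Q)$, which is zero by the inductive hypothesis because $s\le m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $n\ge j+1$, let $M$ be tame, and let $M^0$ be the kernel of $M\to M_{G_n}$. Since $G_n$ is perfect, $H_1(G_n;M_{G_n})=0$, and the long exact sequence gives $(M^0)_{G_n}=0$. In the exact sequence
\[
\Hrel_j(n;M^0)\to\Hrel_j(n;M)\to\Hrel_j(n;\Q)\otimes M_{G_n},
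\]
the outer terms vanish by Lemmas~\ref{lem:nontrivial} and~\ref{lem:trivial}. This completes the induction.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may replace $\Gamma$ by the isomorphic group $\Gamma'$. Evaluating the classes $\Phi_\kappa$ of Proposition~\ref{prop:extend} gives a homomorphism
\[
H_j(\Gamma';\Z)\longrightarrow\prod_\kappa\Z,
\]
where $\kappa$ runs over the sets of $j$ positive integers. Let $L$ be its image. By Lemma~\ref{lem:pairing}, the cycles $z_\kappa$ have linearly independent images, so $L$ has infinite rank. As $\Gamma'$ is countable, so is $L$. By Specker's theorem \cite{Spe}, every countable subgroup of a countable product of copies of $\Z$ is free. Thus $L$ is free, and it splits off from $H_j(\Gamma';\Z)$.

For a field $F$, the universal coefficient theorem now shows that $H^j(\Gamma';F)$ maps onto the infinite dimensional space $\operatorname{Hom}(L,F)$.
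\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $j\le n-2$. Proposition~\ref{prop:compare} gives $\Hrel_{j+1}(n;\Q)=0$, so the first map in
\[
H_j(\SL_n(R);\Q)\longrightarrow H_j(\SL_n(\Q[t]);\Q)\xrightarrow{\ t\mapsto0\ }H_j(\SL_n(\Q);\Q)
\]
is injective. The second is an isomorphism by Theorem~\ref{thm:knudson}. The composite factors through the map $H_j(\SL_n(R);\Q)\to H_j(\SL_n(\Z);\Q)$ given by $t\mapsto0$, so that map is injective. It is also a left inverse of the map induced by the inclusion $\SL_n(\Z)\to\SL_n(R)$. Hence both are isomorphisms, and we finish by taking duals.
\end{proof}

\end{document}
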